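\documentclass[12pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{hrthm}{Theorem HR}
\newtheorem*{dhthm}{Theorem DH}
\newtheorem*{tensorlem}{Tensor Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}\newcommand{\bc}{\mathbf c}
\newcommand{\bk}{\mathbf k}\newcommand{\bm}{\mathbf m}
\newcommand{\bx}{\mathbf x}\newcommand{\bzero}{\mathbf 0}
\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\bgamma}{\boldsymbol\gamma}
\newcommand{\bxi}{\boldsymbol\xi}
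\newcommand{\calE}{\mathcal E}\newcommand{\calK}{\mathcal K}
\newcommand{\calM}{\mathcal M}\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}\newcommand{\calW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\leq}{\leqslant}\renewcommand{\geq}{\geqslant}

\title{On Khintchine's theorem for star-shaped targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Khintchine-type dichotomy for arbitrary star-shaped targets
$S_q\subseteq\RR^n$, $n\geq2$, with decreasing volumes. We then show that
monotonicity can be dropped if
$(\diam S_q)^{n-1}\ll\exp(-c(\log\log(1/\lambda(S_q)))^2)$ with $c>1/2$,
and that it cannot be dropped if $c<1/2$. This gives a sharp answer to a
question raised by Hauke-Treuer and Ram\'irez (2026). When the diameter is
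at most a power of the volume, the centres of the targets may also move
arbitrarily.
\end{abstract}

\section{Introduction}

Much of metric Diophantine approximation is about sets of the form
\[
 \calW=\{\balpha\in[0,1]^n: q\balpha\in S_q+\ZZ^n
 \textrm{ for infinitely many } q\in\NN\},
\]
where each \emph{target} $S_q$ is a Borel subset of a unit cube in $\RR^n$.
Small cubes give simultaneous approximation, boxes give weighted
approximation, and the regions $|x_1\cdots x_n|\leq\psi(q)$ give the metric
theory surrounding Littlewood's conjecture. In each case one asks whether
Lebesgue measure $\lambda$ obeys the dichotomy
\begin{equation}\label{eq:dich}
 \lambda(\calW)=\begin{cases}
 0&\textrm{if }\sum\lambda(S_q)<\infty,\\[1ex]
 1&\textrm{if }\sum\lambda(S_q)=\infty.\end{cases}
\end{equation}

Khintchine~\cite[1926]{Kh} proved \eqref{eq:dich} for cubes centred at the
origin, under a monotonicity assumption. That assumption is necessary for
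$n=1$~\cite[1941]{DS} and unnecessary for $n\geq2$~\cite[1965]{Ga65}.
Still assuming monotonicity, Gallagher~\cite[1962]{Ga62} treated all targets
that are stable under shrinking each coordinate separately. Dodson and
Kristensen~\cite[2006]{DK} suggested that there might be a theorem for
general star bodies, and proved one for a class of planar ones.
Beresnevich, Haynes, and Velani~\cite[2013]{BHV} observed that the known
results all required either convexity or monotonicity, and conjectured that
the multiplicative problem requires neither. This was recently confirmed by
Hauke-Treuer and Ram\'irez.

\begin{hrthm}[{\cite[2026]{HR}}]
Let $n\geq2$ and let $\psi:\NN\to[0,\infty)$ be arbitrary. Then
\eqref{eq:dich} holds for
$S_q=\{\bx\in[-\frac12,\frac12]^n:|x_1\cdots x_n|\leq\psi(q)\}$.
\end{hrthm}

They also point out that \eqref{eq:dich} can fail for long thin boxes, which
imitate dimension one. This leads them to ask which geometric property
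allows monotonicity to be removed, and to propose a relation between
diameter and volume as a candidate. In this paper we find that relation.

Call a Borel set $S\subseteq\bgamma+[-\frac12,\frac12]^n$ \emph{star-shaped
about $\bgamma$} if $\bgamma+t(\bx-\bgamma)\in S$ for all $\bx\in S$ and
$0<t\leq1$. The length of $S$ along a ray may be any Borel function of the
direction. In particular, $S$ need not have interior points, and it need not
be related to the coordinate axes. We write $\log x=\max\{1,\ln x\}$.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $c>0$. Consider sequences of targets that are star-shaped
about $\bzero$ and satisfy, whenever $\lambda(S_q)>0$,
\begin{equation}\label{eq:diam}
 (\diam S_q)^{n-1}\ll
 \exp\left(-c\Big(\log\log\frac1{\lambda(S_q)}\Big)^2\right).
\end{equation}
\begin{itemize}
\item[(i)] If $c>1/2$, then \eqref{eq:dich} holds for every such sequence.
\item[(ii)] If $c<1/2$, then \eqref{eq:dich} fails for some such sequence,
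which can be taken to consist of axis-parallel boxes.
\end{itemize}
\end{theorem}

The same method shows that in the presence of monotonicity, no condition on
the diameter is needed. The targets do not have to be nested.

\begin{theorem}\label{thm:mono}
Let $n\geq2$. If the targets $S_q$ are star-shaped about $\bzero$ and
$\lambda(S_q)$ is non-increasing, then \eqref{eq:dich} holds.
\end{theorem}

Thus Khintchine's theorem holds for
$S_q=\{\bx\in[-\frac12,\frac12]^n:|P(\bx)|\leq\psi(q)\}$ with $\psi$
decreasing and $P$ any real form, or any distance function. Our last result
is inhomogeneous.

\begin{theorem}\label{thm:inhom}
Let $n\geq2$ and $\eps>0$. Let each $S_q$ be star-shaped about an arbitrary
point $\bgamma_q\in\RR^n$, with $\diam S_q\ll\lambda(S_q)^\eps$. Then
\eqref{eq:dich} holds.
\end{theorem}

\begin{remark*}
Cubes with a fixed centre give the inhomogeneous Khintchine theorem without
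monotonicity, whose last case $n=2$ is due to Allen, Hauke-Treuer, and
Ram\'irez~\cite[2026]{AHR}. A hyperbolic region keeps a positive proportion
of its volume when it is truncated to diameter $\psi(q)^{1/(n+1)}$
\cite[Lemma~5.3]{HR}. Hence Theorem~\ref{thm:inhom} also contains Theorem~HR
and its inhomogeneous version, due to Tan and Zhou~\cite[2026]{TZ}.

For an application of a different kind, let $\psi\leq1/2$, and let $\Omega_q$
be arbitrary Borel sets of directions with spherical measure
$\omega_q\geq\psi(q)^A$, for some fixed $A$. If
$\sum\psi(q)^n\omega_q=\infty$, then for almost all $\balpha$ there are
infinitely many $(\ba,q)\in\ZZ^n\times\NN$ such that
$q\balpha-\ba-\bgamma_q$ has length at most $\psi(q)$ and direction in
$\Omega_q$.

We do not settle the endpoint $c=1/2$, nor whether \eqref{eq:diam} suffices
for arbitrary centres.
\end{remark*}

\subsection*{Organization of the paper}
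Section~\ref{sec:strategy} describes the strategy and explains the constant
$1/2$. Sections~\ref{sec:notation} and~\ref{sec:tools} contain notation and
quoted results. Section~\ref{sec:prelim} contains the Fourier-analytic and
arithmetic lemmas, which are combined in Section~\ref{sec:overlap} to control
overlaps. The theorems are proved in Section~\ref{sec:final}.

\section{The proof strategy}\label{sec:strategy}

Let $E_q=\{\balpha:q\balpha\in S_q+\ZZ^n\}$. As a model problem, take $N$
targets of volume $1/N$. We would like to show that the second moment of
$\sum\one_{E_q}$ is bounded, after discarding a small part of the mass.

The overlap $\lambda(E_q\cap E_r)$ is a sum of intersection volumes over a
lattice. In \cite{Ga62,HR,TZ} the summand is monotonic in each coordinate, so
the sum can be compared with an integral. This is unavailable for general
star-shaped sets. The only regularity they have is that they change little
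under small dilations. But the Fourier transform turns dilations into
dilations, so $\widehat{\one_S}$ cannot concentrate on a set that meets every
ray sparsely (Lemma~\ref{lem:ray}). A neighbourhood of a sparse lattice is
such a set, and it is especially sparse along rays that avoid rational
directions of small height. Combined with GCD sum estimates, which we use as
in~\cite{HR}, this leaves two sources of excessive overlap.

The first is that centres of $E_q$ and $E_r$ may nearly coincide. For targets
centred at the origin we use Gallagher's restriction to primitive
points~\cite{Ga65}. For arbitrary centres we delete those that take part in
many coincidences. We bound the remaining coincidences by counting common
neighbours in a graph, in the spirit of K\H ov\'ari, S\'os, and
Tur\'an~\cite{KST}.

The second is that $S_q$ may concentrate near rational hyperplanes. This
produces one-dimensional problems in which each fraction $k/q$ carries a
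weight $O((\diam S_q)^{n-1})$. What matters is then the number of our $N$
denominators $r$ with which a \emph{typical} fraction $k/q$ can be written.
Put $L=\log\log N$. A typical $k$ has about one prime factor $p$ in each unit
range of $u=\log\log p$. A family of $N$ denominators has room for roughly
$\log N/\log p=\exp(L-u)$ ways of exchanging such a prime for another one.
This suggests the multiplicity
\[
 \exp\Big(\int_0^L(L-u)\,du\Big)=\exp(L^2/2).
\]
We prove the upper bound with an $\ell^t\to\ell^s$ inequality whose exponents
are close to $1$ (Lemma~\ref{lem:mult}). The counterexample in
Section~\ref{sec:final} attains it.

\section{Notation}\label{sec:notation}

We fix $n\geq2$ and put $\TT=\RR/\ZZ$. Lengths $|\bx|$ and diameters are taken
in the maximum norm. Implied constants may depend on $n$ and on fixed
parameters such as $c,\eps,\delta$. The letter $p$ denotes a prime. For
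$\bk\in\ZZ^n\setminus\{\bzero\}$, let $\hgt\bk=|\bk|/\gcd(\bk)$. Let $\calP$
contain one of each pair $\pm\bm$ of primitive vectors in $\ZZ^n$. For a
positive rational number we write
\[
 \hh{q/r}=\frac{qr}{\gcd(q,r)^2}.
\]

We view $E_q$ as a subset of $\TT^n$, so that $\calW=\limsup E_q$, and put
\[
 v_q=\lambda(S_q)=\lambda(E_q),\qquad
 \calQ_j=\{q:2^{-j}<v_q\leq2^{1-j}\},\qquad
 T_j=\exp\Big(\frac{(\log j)^2}{8n}\Big).
\]
In Sections~\ref{sec:prelim} and~\ref{sec:overlap} we assume that
\begin{equation}\label{eq:normal}
 \sum_{q=1}^\infty v_q=\infty,\qquad \#\calQ_j\leq2^j\ \textrm{ for all }j,
 \qquad \calQ_j=\emptyset\ \textrm{ for }j<j_0,
\end{equation}
where $j_0$ is a sufficiently large constant. We reduce to this case in
Section~\ref{sec:final}. Sums over denominators $q,r$ are restricted to those
in $[1,Q]$ whose targets have positive volume, and $Q$ is so large that
$V:=\sum_{q\leq Q}v_q\geq1$.

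A sequence of functions $G_Q$ on $\TT^n$ is \emph{uniformly integrable} if,
for every $\eta>0$ and all large $Q$, we can write $G_Q=G'+G''$ with
$\|G'\|_2\ll_\eta1$ and $\|G''\|_1\leq\eta$. This property passes to sums,
and to sequences that are smaller in absolute value.

\section{Tools from the literature}\label{sec:tools}

Apart from textbook facts, we need two results. The first is due to Dyer and
Harman~\cite[Theorem~1]{DH}, and we use it in the form given
in~\cite[Theorem~DH]{HR}. See~\cite{ABS} for sharper bounds.

\begin{dhthm}
For $\eps>0$, finite $\calM\subseteq\NN$ and real numbers $x_q\geq0$,
\[
 \sum_{q,r\in\calM}\hh{q/r}^{-1/2}x_qx_r\ll_\eps(\#\calM)^\eps
 \sum_{q\in\calM}x_q^2 .
\]
\end{dhthm}

The second is a consequence of Minkowski's integral inequality, familiar from
the work of Bonami~\cite{Bo} and Beckner~\cite{Be} on hypercontractivity.

\begin{tensorlem}
Let $1\leq t\leq s$. The $\ell^t\to\ell^s$ norm of a tensor product of
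finitely many operators with nonnegative kernels is at most the product of
their $\ell^t\to\ell^s$ norms.
\end{tensorlem}

\section{Preliminary lemmas}\label{sec:prelim}

We begin with a variant of the principle that quasi-independence and
equidistribution together give full measure; compare~\cite{BHaV}.

\begin{lemma}\label{lem:full}
Let $E_q^*\subseteq E_q$ satisfy $\lambda(E_q^*)\geq v_q/2$ and
$\widehat{\one_{E_q^*}}(\bk)=o(v_q)$ for every fixed $\bk\neq\bzero$. If
$G_Q=V^{-1}\sum_q\one_{E_q^*}$ is uniformly integrable, then
$\lambda(\calW)=1$.
\end{lemma}

\begin{proof}
Fix $q_0$ and let $Z$ be the complement of $\bigcup_{q\geq q_0}E_q$. Then
$\int_ZG_Q\to0$. Given $\eta>0$, uniform integrability provides a Fej\'er mean
$P$ of $\one_Z$ such that $|\int(P-\one_Z)G_Q|\leq2\eta$ for all large $Q$.
Since $\widehat{G_Q}(\bk)\to0$ for $\bk\neq\bzero$, we also have
$\int PG_Q\geq\lambda(Z)/2+o(1)$. Hence $\lambda(Z)\leq4\eta$, and so $Z$ is
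null.
\end{proof}

In the next three lemmas, $S$ is star-shaped about $\bzero$ and has volume
$v$.

\begin{lemma}\label{lem:ray}
Let $0<\beta\leq1$, and let $Z\subseteq\RR^n$ be a Borel set such that
$\{u\in[0,1]:2^u\bxi\in Z\}$ has measure at most $\beta$ for every $\bxi$. If
$f=P\one_S$, where $P$ is a monomial of degree at most $n$, then
\[
 \int_Z|\hat f|^2\ll v\beta\log^2(1/\beta).
\]
\end{lemma}

\begin{proof}
Consider the unitary operators $D_ug(\bx)=2^{nu/2}g(2^u\bx)$ and their
averages $M_h=h^{-1}\int_0^hD_u\,du$, for $0<h\leq1$. We have
$D_uf=2^{(n/2+\deg P)u}P\one_{2^{-u}S}$, and $2^{-u}S$ is a subset of $S$ of
volume $2^{-nu}v$. Hence $\|D_uf-f\|_2^2\ll uv$ for $0\leq u\leq1$. Moreover,
for any $g\in L^2(\RR^n)$,
\[
 \int_Z|\widehat{M_hg}|^2\leq\frac1h\int_0^h\int_{\RR^n}
 \one_Z(2^u\bxi)|\hat g(\bxi)|^2\,d\bxi\,du\leq\frac\beta h\|g\|_2^2 .
\]
Choose $J$ with $2^{-J}\leq\beta<2^{1-J}$. Since
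$M_h-M_{2h}=\frac12M_h(1-D_h)$, we have
\[
 f=M_1f+\frac12\sum_{j=1}^JM_{2^{-j}}(f-D_{2^{-j}}f)+(f-M_{2^{-J}}f).
\]
By the two bounds above, the Fourier transform of each of these $J+2$ terms
has norm $\ll\sqrt{\beta v}$ in $L^2(Z)$.
\end{proof}

\begin{lemma}\label{lem:lattice}
For $d\in\NN$ and $H\geq1/2$,
\[
 \sum_{\hgt\bk>H}|\widehat{\one_S}(d\bk)|^2\ll
 v\,(\log d)^2\Big(\frac1{d^2}+\frac1{dH}\Big).
\]
\end{lemma}

\begin{proof}
Let $Z$ be the union of the disjoint cubes $d\bk+[-\frac14,\frac14]^n$ with
$\hgt\bk>H$. By the Sobolev inequality on each cube, the sum is
$\ll\sum_P\int_Z|\widehat{P\one_S}|^2$, where $P$ runs over the monomials of
degree at most $n$. It therefore suffices to verify the hypothesis of
Lemma~\ref{lem:ray} with $\beta\asymp d^{-2}+(dH)^{-1}$.

Suppose that the segment $\{2^u\bxi:0\leq u\leq1\}$ meets $Z$. After
permuting coordinates, we have $|\bxi|=|\xi_1|=dX$ with $X\geq1/4$. Each cube
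accounts for a set of $u$ of measure $\ll1/(dX)$. If the cube at $d\bk$ is
met, then
\begin{equation}\label{eq:tube}
 |k_1|\leq4X,\qquad |k_i-(\xi_i/\xi_1)k_1|\leq1/(2d)\quad(2\leq i\leq n).
\end{equation}
In particular $k_1\neq0$, and $k_1$ determines $\bk$ up to $O(1)$ choices.

If all these $\bk$ are multiples of one primitive vector, there are $\ll X/H$
of them. Otherwise there is an $i$ for which two of the pairs $(k_1,k_i)$ are
linearly independent. The corresponding symmetric parallelogram in
\eqref{eq:tube} has area $8X/d$, so by Pick's theorem it contains $\ll X/d$
lattice points. In both cases we obtain the required bound.
\end{proof}

For $\bm\in\calP$, let $\varphi_{S,\bm}(t)$ be the $(n-1)$-dimensional volume
of $S\cap\{\bm\cdot\bx=t\}$, divided by the Euclidean length of $\bm$. This is
the density of the image of $\lambda|_S$ under $\bx\mapsto\bm\cdot\bx$.
Clearly $\varphi_{S,\bm}\ll(\diam S)^{n-1}$. Since $S$ is star-shaped,
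$\varphi_{S,\bm}(t)/|t|^{n-1}$ is non-increasing in $|t|$ on each half-line.
Consequently,
\begin{equation}\label{eq:quasi}
 \varphi_{S,\bm}(t)\ll\frac1{|t|}\int_{|t|/2\leq|u|\leq|t|}
 \varphi_{S,\bm}(u)\,du\leq\frac v{|t|}.
\end{equation}

\begin{lemma}\label{lem:line}
If $v\leq\eta$ and $\varphi_{S,\bm}\leq\eta$, then for $d\in\NN$,
\[
 \sum_{j\neq0}|\widehat{\one_S}(jd\bm)|^2\ll\frac{v\eta\log d}d .
\]
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_{S,\bm}$ and $R(t)=d^{-1}\sum_{k\in\ZZ}\varphi(t+k/d)$.
By Parseval's identity, the sum equals $\int\varphi(t)(R(t)-v)\,dt$. By the
monotonicity just noted, the variation of $\varphi\one_{|t|\geq1/d}$ is
\[
 \ll\eta+\int_{|t|\geq1/d}\frac{\varphi(t)}{|t|}\,dt\ll\eta\log d.
\]
The remaining part of $\varphi$ contributes $O(\eta/d)$ to both $R$ and $v$.
Hence $|R-v|\ll\eta(\log d)/d$.
\end{proof}

We turn to the arithmetic lemmas. For fixed $0<\delta\leq1$, the error terms
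in Section~\ref{sec:overlap} will have the shape
\[
 R_{i,j}(x)=(\log x)^2\left(\frac{T_i^{-1}+\one_{x>T_i}}x
 +\frac{2^{-\delta j}}{\sqrt x}\right)\qquad(x\geq1).
\]

\begin{lemma}\label{lem:gcd}
With $e,e'$ running over the squarefree positive integers,
\[
 \sum_{i\leq j}\ \sum_{q\in\calQ_i,\,r\in\calQ_j}\sqrt{v_qv_r}\,
 \sum_{e,e'}\frac1{ee'}R_{i,j}\Big(\Big\langle\frac{q/e}{r/e'}\Big\rangle\Big)
 \ll V.
\]
\end{lemma}

\begin{proof}
Let $K_\sigma(x)=4^{\omega(\hh x)}\hh x^{-\sigma}$, where $\omega$ counts
distinct prime factors. Uniformly for $1/3\leq\sigma\leq1$,
\begin{equation}\label{eq:euler}
 \sum_{e,e'}\frac1{ee'}\hh{xe'/e}^{-\sigma}\ll K_\sigma(x).
\end{equation}
Indeed, the Euler factor at $p$ is $1+O(p^{-4/3})$ if $p\nmid\hh x$, and it is
at most $4p^{-\sigma\nu}$ if $p^\nu\,\|\,\hh x$ with $\nu\geq1$.

Consider first the second term of $R_{i,j}$, and put $\eps=\delta/20$. By
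\eqref{eq:euler}, its sum over $e,e'$ is
$\ll2^{-\delta j}\hh{q/r}^{2\eps-1/2}$. The set $\bigcup_{i\leq j}\calQ_i$ has
at most $2^{j+1}$ elements, whose volumes add up to at most $2j$. We apply
Theorem~DH to the pairs with $\hh{q/r}\leq2^{8j}$ and bound the others
trivially. The total is $\ll\sum_j2^{-\delta j}(j2^{17\eps j}+1)\ll1$.

For the first term, put $\theta=64n/\log i\leq1/4$ and $\sigma=1-\theta$. We
have $T_i^{-1}+\one_{x>T_i}\leq2(x/T_i)^{\theta/2}=2i^{-4}x^{\theta/2}$ and
$(\log x)^2\ll\theta^{-2}x^{\theta/2}$, so this term is
$\ll i^{-3}x^{-\sigma}$. It therefore suffices to show that
\begin{equation}\label{eq:bilinear}
 \sum_{q\in\calQ_i}\sum_r\sqrt{v_qv_r}\,K_\sigma(q/r)\ll(\log i)^{O(1)}\sqrt V.
\end{equation}
Let $t=2-1/i$. By \eqref{eq:normal}, the vector $(\sqrt{v_q})_{q\in\calQ_i}$
has $\ell^t$ norm $O(1)$. By the Tensor Lemma, the left side of
\eqref{eq:bilinear} is thus $\ll\sqrt V\prod_pC_p$. Here $C_p\geq1$ is the norm
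of $x\mapsto x+\kappa*x$ from $\ell^t(\ZZ)$ to $\ell^2(\ZZ)$, where
$\kappa(0)=0$ and $\kappa(\nu)=4p^{-\sigma|\nu|}$ for $\nu\neq0$.

For $p\leq i^2$ we have $C_p\leq1+\|\kappa\|_1=1+O(1/p)$, so these primes
contribute $(\log i)^{O(1)}$. For $p>i^2$, take $x\geq0$ with $\|x\|_t=1$, and
let $y$ be obtained from $x$ by replacing a largest entry by $0$. The entries
of $y$ are at most $2^{-1/2}$, so $y_\nu^t\geq2^{1/(2i)}y_\nu^2$. Hence
$\|x\|_2^2\leq1-\|y\|_2^2/(3i)$. Since $\kappa(0)=0$, it follows that
\[
 \|x+\kappa*x\|_2^2\leq1-\frac{\|y\|_2^2}{3i}
 +O\big(p^{-\sigma}\|y\|_2+p^{-2\sigma}\big)\leq1+O(ip^{-3/2}).
\]
The product of these bounds over $p>i^2$ is $O(1)$, which proves
\eqref{eq:bilinear}.
\end{proof}

The next lemma is the source of the constant in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:mult}
For every $c>1/2$ there is $\kappa>0$ such that the following holds for all
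large $J$. Let $\calM\subseteq\NN$ with $\#\calM\leq2^J$, and put
$M(q,k)=\#\{r\in\calM:r\leq q,\ rk/q\in\ZZ\}$. Then
\[
 \sum_{q\in\calM}\frac1q\,\#\big\{k\bmod q:M(q,k)>\exp(c(\log J)^2)\big\}
 \ll J^{-\kappa}\,\#\calM .
\]
\end{lemma}

\begin{proof}
Fix $\eps>0$ such that $B:=\exp(\eps)<2c$, and put
\[
 L=\log J,\qquad\theta=\eps/L\leq1/10,\qquad s=1+\theta,\qquad t=s-4\theta/J.
\]
Define $U:\ell^t(\NN)\to\ell^s(\QQ/\ZZ)$ by
$Ux(z)=\sum_{q:\,qz\in\ZZ}q^{-1/s}x_q$. We claim that
\begin{equation}\label{eq:U}
 \|U\|^s\leq\exp\big(\tfrac12B\theta L^2+O(\log L)\big).
\end{equation}
To deduce the lemma, take $x=\one_\calM$. Then
$\|x\|_t^s=(\#\calM)^{s/t}\ll\#\calM$ and $Ux(k/q)\geq q^{-1/s}M(q,k)$, so
\[
 \sum_{q\in\calM}\frac1q\sum_{k\bmod q}M(q,k)^\theta
 \leq\sum_{q\in\calM}q^{-1/s}\sum_{k\bmod q}\big(Ux(k/q)\big)^\theta
 =\|Ux\|_s^s\ll\|U\|^s\,\#\calM.
\]
Markov's inequality gives the result for any $\kappa<\eps(c-B/2)$.

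The primary decomposition of $\QQ/\ZZ$ exhibits $U$ as a tensor product of
operators $U_p$. Only finitely many primes are relevant to a finitely
supported vector, so the Tensor Lemma applies. To estimate $\|U_p\|$, let
$(x_\nu)_{\nu\geq0}$ be nonnegative and finitely supported, with
$\sum x_\nu^t=1$. Put $x_\nu=0$ for $\nu<0$, and
$y_\nu=\sum_{h\geq0}p^{-h/s}x_{\nu+h}$. On points of order $p^\nu$, the
function $U_px$ equals $p^{-\nu/s}y_\nu$. Also
$y_0^s=(1-1/p)\sum_{\nu\leq0}y_\nu^s$. Therefore
\[
 \|U_px\|_s^s=(1-1/p)Y,\qquad\textrm{where } Y=\sum_{\nu\in\ZZ}y_\nu^s.
\]
The triangle inequality gives
\begin{equation}\label{eq:trivY}
 Y\leq\big(1+O(p^{-1/s})\big)\|x\|_s^s .
\end{equation}
For $p\leq J^{20}$ we have $p^{-1/s}\ll1/p$, so these primes contribute a
factor $L^{O(1)}$ to $\|U\|^s$.

Now let $p>J^{20}$. If two entries of $x$ exceed $p^{-1/4}$, then the smaller
one, say $z$, has $z^t\leq1/2$. Thus
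\[
 1-\|x\|_s^s\geq z^t(1-z^{s-t})\gg p^{-3/10}J^{-2}\geq p^{-2/5},
\]
and \eqref{eq:trivY} gives $Y\leq1$.

Suppose instead that at most one entry exceeds $p^{-1/4}$, and put
$w=w_p=1-p^{-1/J}$. If $x_\nu\leq p^{-1/4}$, then
$x_\nu^{s-t}\leq(1-w)^\theta$. Applying convexity to
$y_\nu=x_\nu+p^{-1/s}y_{\nu+1}$, we get
\[
 y_\nu^s\leq(1-w)^{-\theta}x_\nu^s+\frac{w^{-\theta}}py_{\nu+1}^s
 \leq x_\nu^t+\frac{w^{-\theta}}py_{\nu+1}^s.
\]
At the exceptional index, if there is one, we have $y_{\nu+1}\ll p^{-1/4}$ and
hence $y_\nu^s\leq x_\nu^t+O(p^{-11/10})$. Summing over $\nu$ gives
$(1-w^{-\theta}/p)Y\leq1+O(p^{-11/10})$. Since $w\geq1/J$, we have
$w^{-\theta}\leq B$ and $w^{-\theta}-1\leq B\theta\ln(1/w)$. The two cases
together show that
\[
 \ln\|U_p\|^s\leq B\theta\,\frac{\ln(1/w_p)}p+O(p^{-11/10}).
\]
Finally, $\ln(1/w_p)\leq L-\ln\ln p+O(1)$ if $\ln p\leq J$, and
$\ln(1/w_p)\ll p^{-1/J}$ otherwise. By Mertens' theorem,
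$\sum_p\ln(1/w_p)/p\leq L^2/2+O(L)$. This proves \eqref{eq:U}.
\end{proof}

\section{The overlap estimates}\label{sec:overlap}

Let $w>0$ and $H\geq1$. We call a real function $h\in L^2(\TT^n)$
\emph{$(w,H)$-regular} if $|\hat h(\bzero)|\ll w$ and, for all $d\in\NN$ and
$H'\geq H$,
\begin{equation}\label{eq:reg}
 \sum_{\hgt\bk\leq H}|\hat h(d\bk)|^2\ll\frac{w(\log d)^2}{dH},\qquad
 \sum_{\hgt\bk>H'}|\hat h(d\bk)|^2\ll w(\log d)^2\Big(\frac1{d^2}+\frac1{dH'}\Big).
\end{equation}
Both sums are over $\bk\neq\bzero$. In particular, such a function satisfies
\begin{equation}\label{eq:total}
 \sum_{\bk\neq\bzero}|\hat h(d\bk)|^2\ll w(\log d)^2/d .
\end{equation}

\begin{lemma}\label{lem:overlap}
For $\nu=1,2$, let $h_\nu$ be $(w_\nu,H_\nu)$-regular and let $u_\nu\in\NN$.
Put $x=\hh{u_1/u_2}$ and $H=\max(H_1,H_2)$. Then
\[
 \Big|\int_{\TT^n}h_1(u_1\balpha)h_2(u_2\balpha)\,d\balpha\Big|
 \ll w_1w_2+\sqrt{w_1w_2}\,(\log x)^2\Big(\frac1x+\frac1{\sqrt{xH}}\Big).
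\]
\end{lemma}

\begin{proof}
Write $u_2/u_1=d_1/d_2$ in lowest terms, so that $x=d_1d_2$. By Parseval's
identity, the integral equals
\begin{equation}\label{eq:parseval}
 \sum_{\bk\in\ZZ^n}\hat h_1(d_1\bk)\overline{\hat h_2(d_2\bk)}.
\end{equation}
The term $\bk=\bzero$ is $\ll w_1w_2$. Suppose that $H=H_1$, and apply
Cauchy--Schwarz separately to the ranges $\hgt\bk\leq H$ and $\hgt\bk>H$. In
the first range, use the first bound of \eqref{eq:reg} for $h_1$ and
\eqref{eq:total} for $h_2$. In the second, use the second bound of
\eqref{eq:reg} for both functions.
\end{proof}

\subsection*{Targets centred at the origin}

In this subsection we assume the hypotheses of Theorem~\ref{thm:main}(i) or of
Theorem~\ref{thm:mono}. We put $\delta=1/(12n)$ and $H_q=v_q^{-2\delta}$.

We first isolate the parts of $S_q$ that lie near rational hyperplanes. Order
the $O(H_q^n)$ vectors $\bm\in\calP$ with $|\bm|\leq H_q$, and associate to
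them the cones $C_\bm=\{\bx:|\bm\cdot\bx|\leq v_q^{1/2}|\bx|\}$. Let
$S_{q,\bm}$ consist of the points of $S_q$ for which $C_\bm$ is the first cone
containing them. For $|\bm|>H_q$, put $S_{q,\bm}=\emptyset$. Both $S_{q,\bm}$
and $S_q\setminus S_{q,\bm}$ are star-shaped about $\bzero$. Write
$\varphi_{q,\bm}=\varphi_{S_{q,\bm},\bm}$, and for $e\in\NN$ define
\[
 f_{q,e}(\bx)=\sum_{\ba\in\ZZ^n}\one_{S_q/e}(\bx-\ba),\qquad
 g_{q,e}(\bx)=\sum_{\bm\in\calP}\sum_{k\in\ZZ}
 e^{1-n}\varphi_{q,\bm}\big(e(\bm\cdot\bx-k)\big),
\]
and $h_{q,e}=f_{q,e}-g_{q,e}$. If $\bk$ is a nonzero multiple of
$\bm\in\calP$, then
\begin{equation}\label{eq:coeff}
 \widehat{g_{q,e}}(\bk)=\widehat{\one_{S_{q,\bm}/e}}(\bk),\qquad
 \widehat{h_{q,e}}(\bk)=\widehat{\one_{(S_q\setminus S_{q,\bm})/e}}(\bk).
\end{equation}

\begin{lemma}\label{lem:regular}
The function $h_{q,e}$ is $(v_q/e^2,H_q)$-regular.
\end{lemma}

\begin{proof}
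The bound on the mean is clear, and the second bound of \eqref{eq:reg} is
Lemma~\ref{lem:lattice} for $S_q/e$. Note that $H_q^nv_q^{1/4}\leq1/H_q$. By
\eqref{eq:coeff} and Lemma~\ref{lem:line}, the first bound will therefore
follow once we show that
\[
 \varphi_{S_q\setminus S_{q,\bm},\bm}(t)\ll v_q^{1/4}
 \qquad(t\in\RR,\ |\bm|\leq H_q).
\]
For $|t|\geq v_q^{3/4}$ this follows from \eqref{eq:quasi}. For smaller $|t|$,
the points of the hyperplane $\bm\cdot\bx=t$ outside $C_\bm$ satisfy
$|\bx|<v_q^{1/4}$, so they contribute $\ll v_q^{1/4}$. The remaining points of
$S_q\setminus S_{q,\bm}$ lie in some $C_{\bm'}$ with $\bm'\neq\bm$. Since
$\bm\wedge\bm'$ is integral and nonzero, the gradient of $\bm'\cdot\bx$ along
the hyperplane has length $\gg1/|\bm|$. Each $\bm'$ thus contributes
$\ll v_q^{1/2}$ to the density, and $H_q^nv_q^{1/2}\leq v_q^{1/4}$.
\end{proof}

For $e\mid q$, let $F_{q,e}(\balpha)=f_{q,e}((q/e)\balpha)$. Define $G_{q,e}$
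from $g_{q,e}$ in the same way, and put $A_{q,e}=F_{q,e}-G_{q,e}$.

\begin{proposition}\label{prop:A}
We have $\big\|\sum_q\sum_{e\mid q}\mu(e)A_{q,e}\big\|_2\ll V$.
\end{proposition}

\begin{proof}
Let $q\in\calQ_i$ and $r\in\calQ_j$ with $i\leq j$, and let $e\mid q$ and
$e'\mid r$. Put $b=\gcd(q/e,r/e')$ and $x=\hh{(q/e)/(r/e')}$. The function
$F_{q,e}$ is the sum of the translates of $\one_{S_q/q}$ by the points of
$(e/q)\ZZ^n$. Pairs of translates with the same centre contribute
\begin{equation}\label{eq:conc}
 I:=b^n\lambda(S_q/q\cap S_r/r)\leq\frac{\sqrt{v_qv_r}}{(ee'x)^{n/2}}
 \leq\frac{\sqrt{v_qv_r}}{ee'x}
\end{equation}
to $\int F_{q,e}F_{r,e'}$. Now $\sum_{e\mid q,\,e'\mid r}\mu(e)\mu(e')b^n$
counts the points of $\TT^n$ whose order equals both $q$ and $r$. Hence
$\sum_{q,r,e,e'}\mu(e)\mu(e')I\leq V$, and it remains to bound the sum of the
differences
\[
 \Delta:=\Big|\int A_{q,e}A_{r,e'}-I\Big|.
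\]

Under the hypotheses of Theorem~\ref{thm:main}(i), we claim that
\begin{equation}\label{eq:Delta}
 \Delta\ll\frac{v_qv_r}{(ee')^2}+\frac{\sqrt{v_qv_r}}{ee'}R_{i,j}(x).
\end{equation}
The proposition then follows from Lemma~\ref{lem:gcd}. For $x>T_i$, the claim
follows from Lemmas~\ref{lem:overlap} and~\ref{lem:regular} together with
\eqref{eq:conc}.

Suppose that $x\leq T_i$. By \eqref{eq:diam}, both targets have diameter at
most $T_i^{-4}$. So each translate lies within $T_i^{-4}/b$ of its centre,
while distinct centres are at least $1/(bx)$ apart. It follows that
$\int F_{q,e}F_{r,e'}=I$, and therefore
\[
 \Delta\leq\Big|\int G_{q,e}F_{r,e'}\Big|+\Big|\int A_{q,e}G_{r,e'}\Big|.
\]
By \eqref{eq:coeff}, Lemma~\ref{lem:line} and the disjointness of the sets
$S_{q,\bm}$,
\[
 \sum_{\bk\neq\bzero}|\widehat{g_{q,e}}(d\bk)|^2\ll
 \frac{v_q}{e^2}\,T_i^{-4}\,\frac{\log d}d,
\]
and likewise for $g_{r,e'}$. The functions $f_{r,e'}$ and $h_{q,e}$ satisfy
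\eqref{eq:total}, by Lemmas~\ref{lem:lattice} and~\ref{lem:regular}. Applying
Cauchy--Schwarz to \eqref{eq:parseval}, we get
\[
 \Delta\ll\frac{v_qv_r}{(ee')^2}
 +\frac{\sqrt{v_qv_r}}{ee'}\,\frac{(\log x)^2}{T_i^2\sqrt x}.
\]
Since $x\leq T_i$, this proves \eqref{eq:Delta}.

Under the hypotheses of Theorem~\ref{thm:mono}, Lemma~\ref{lem:overlap} and
\eqref{eq:conc} give \eqref{eq:Delta} with $R_{i,j}(x)+x^{-3/4}$ in place of
$R_{i,j}(x)$. Monotonicity implies that
\begin{equation}\label{eq:mono}
 \sum_{q:\,k\mid q}v_q\leq V/k\qquad(k\in\NN).
\end{equation}
By \eqref{eq:euler}, Cauchy--Schwarz and \eqref{eq:mono}, the additional term
contributes
\[
 \ll\sum_{q,r}\sqrt{v_qv_r}\,\hh{q/r}^{-2/3}
 \leq\sum_{k,l\geq1}(kl)^{-2/3}\frac V{\sqrt{kl}}\ll V.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:G}
The sequence $V^{-1}\sum_qG_{q,1}$ is uniformly integrable.
\end{proposition}

\begin{proof}
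Let $\tau$ run over $1,\frac12,\frac14,\dots$, and put
\[
 w_{q,\bm,\tau}=\sup_{\tau/2<|t|\leq\tau}\varphi_{q,\bm}(t),\qquad
 \Phi_{q,\bm}(y)=\sum_\tau w_{q,\bm,\tau}\one_{|y|\leq\tau/q}.
\]
By \eqref{eq:quasi} and the disjointness of the sets $S_{q,\bm}$,
\begin{equation}\label{eq:w}
 \sum_{\bm,\tau}\tau\,w_{q,\bm,\tau}\ll v_q,\qquad
 w_{q,\bm,\tau}\ll(\diam S_q)^{n-1}\leq1 .
\end{equation}
Almost everywhere,
$G_{q,1}(\balpha)\leq\sum_\bm\sum_{k\in\ZZ}\Phi_{q,\bm}(\bm\cdot\balpha-k/q)$.
We will retain only the terms with $k\in\calK_q$, where $\calK_q$ is a union
of residue classes modulo $q$ whose complement has density $\pi_q$. The
discarded terms have total integral $\ll\sum_q\pi_qv_q$. The retained terms
add up to $\sum_\bm B_\bm(\bm\cdot\balpha)$, where
\[
 B_\bm(y)=\sum_q\sum_{k\in\calK_q}\Phi_{q,\bm}(y-k/q)\qquad(y\in\TT).
\]
The variables $\bm\cdot\balpha$, $\bm\in\calP$, are pairwise independent and
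uniformly distributed on $\TT$. So the second moment of the retained sum is
$\ll V^2+\sum_\bm\|B_\bm\|_2^2$.

Expand $\|B_\bm\|_2^2$ into overlaps of intervals with radii $\tau/q$,
$\tau'/r$ and centres $k/q$, $l/r$. The overlap is a decreasing function of
$|k/q-l/r|$ with integral $4\tau\tau'/(qr)$. Each multiple of $1/\lcm(q,r)$
occurs as a difference of centres at most $\gcd(q,r)$ times per period. Hence
the pairs with distinct centres have total overlap at most $4\tau\tau'$. By
\eqref{eq:w}, this gives $\sum_\bm\|B_\bm\|_2^2\ll V^2+\calE$, where
\[
 \calE=\sum_\bm\sum_{z\in\QQ/\ZZ}\int_\RR
 \Big(\sum_{q:\,qz\in\calK_q}\Phi_{q,\bm}(y)\Big)^2dy .
\]
It now suffices to find, for each $\eta>0$, sets $\calK_q$ such that
$\sum_q\pi_qv_q\leq\eta V$ and $\calE\ll_\eta V$ for all large $Q$.

Under the hypotheses of Theorem~\ref{thm:mono}, we bound the common divisor of
numerator and denominator, as Schmidt~\cite{Sch} does. Let
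$\calK_q=\{k:\gcd(k,q)\leq D\}$ for an integer $D\geq1/\eta$. By
\eqref{eq:mono}, $\sum_q\pi_qv_q\leq\sum_{d>D}V/d^2\leq V/D$. Each $z$ is
retained for at most $D$ values of $q$, so \eqref{eq:w} gives
\[
 \calE\leq D\sum_{q,\bm}q\int\Phi_{q,\bm}^2
 \ll D\sum_{q,\bm}\sum_{\tau'\leq\tau}\tau'\,w_{q,\bm,\tau}\ll DV.
\]

Under the hypotheses of Theorem~\ref{thm:main}(i), fix $c'\in(1/2,c)$. For
$q\in\calQ_j$ let $\calK_q=\{k:M(q,k)\leq\exp(c'(\log j)^2)\}$, where $M(q,k)$
is defined using $\calM=\calQ_j\cap[1,Q]$. By Lemma~\ref{lem:mult},
\[
 \sum_q\pi_qv_q\ll\sum_jj^{-\kappa}\sum_{q\in\calQ_j}v_q=o(V).
\]
Let $\calE_{j,\tau}$ be defined like $\calE$, but using only $q\in\calQ_j$ and
only the term $\tau$ of each $\Phi_{q,\bm}$. By \eqref{eq:diam} and
\eqref{eq:w}, we have $w_{r,\bm,\tau}\exp(c'(\log j)^2)\ll j^{-6}$ for
$r\in\calQ_j$. Expanding the square and restricting by symmetry to $r\leq q$,
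we find
\[
 \calE_{j,\tau}\ll\sum_\bm\sum_{q\in\calQ_j}
 \sum_{\substack{k\bmod q\\k\in\calK_q}}\frac\tau q\,w_{q,\bm,\tau}
 \sum_{\substack{r\in\calQ_j,\ r\leq q\\rk/q\in\ZZ}}w_{r,\bm,\tau}
 \ll j^{-6}\sum_\bm\sum_{q\in\calQ_j}\tau\,w_{q,\bm,\tau}.
\]
The last double sum has $\ll4^j$ nonzero terms. By \eqref{eq:normal} and
\eqref{eq:w}, it is $\ll\min(1,4^j\tau)$. The triangle inequality now gives
\[
 \calE^{1/2}\leq\sum_{j,\tau}\calE_{j,\tau}^{1/2}\ll\sum_jj^{-3}\cdot j\ll1.
 \qedhere
\]
\end{proof}

\subsection*{Arbitrary centres}

\begin{proposition}\label{prop:inhom}
Under the hypotheses of Theorem~\ref{thm:inhom}, the sequence
$V^{-1}\sum_q\one_{E_q}$ is uniformly integrable.
\end{proposition}

\begin{proof}
We may assume that $\eps\leq1$, and we put $\delta=\eps/(2n+2)$. Translation
does not affect the modulus of a Fourier transform. So
Lemmas~\ref{lem:lattice} and~\ref{lem:line}, the latter with
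$\eta\asymp v_q^\eps$, show that the periodization of $\one_{S_q}$ is
$(v_q,v_q^{-2\delta})$-regular. Call two denominators \emph{near} if
$\hh{q/r}\leq T_i$, where $i$ is the smaller of the indices of their classes.
By Lemmas~\ref{lem:overlap} and~\ref{lem:gcd}, the pairs that are not near
contribute $\ll V^2$ to $\sum_{q,r}\lambda(E_q\cap E_r)$.

Write a near pair $q\geq r$ as $q=bk$, $r=bl$ with $\gcd(k,l)=1$. Fix
$D\geq16$. The pairs with $k\leq D$ contribute at most $D^2V$. Suppose that
$k>D$, and let $K$ be the power of $2$ with $K/2<k\leq K$. Since $K\leq2T_i$,
both targets have diameter at most $K^{-5}$.

In the variable $b\balpha\in\TT^n$, the set $E_q$ is a union of $k^n$
\emph{cells} $(\ba+S_q)/k$. Each has measure $v_q/k^n$ and lies within
$K^{-5}$ of its centre $(\ba+\bgamma_q)/k$. Likewise $E_r$ is a union of $l^n$
cells. The $(kl)^n$ differences of centres are $K^{-2}$-separated, so at most
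one cell of $E_q$ meets a cell of $E_r$, and it meets only one. If this
happens, we call the pair a \emph{link} through that cell of $E_q$. In any
case,
\begin{equation}\label{eq:link}
 \lambda(E_q\cap E_r)\leq\min(v_q/k^2,\,v_r/l^2).
\end{equation}

Put $\beta=1/(5n+5)$. For given $q$ and $k$, call a cell \emph{popular} if at
least $K^\beta$ links go through it. There are at most $K^{1-\beta}$ popular
cells, and their total measure is $\ll v_qk^{-1-\beta}$. Let $E_q'$ be $E_q$
with the popular cells for all divisors $k>D$ removed. Then
$\sum_q\lambda(E_q\setminus E_q')\ll D^{-\beta}V$. Since $D$ is arbitrary, it
suffices to show that the links through unpopular cells contribute $\ll V$ to
$\sum_{q,r}\lambda(E_q\cap E_r)$, for then
$\|\sum_q\one_{E_q'}\|_2\ll_DV$.

Fix $b$ and $K$, and let $N=(N_{kl})$ be the $0$--$1$ matrix of these links.
Suppose that $N_{kl}=N_{k'l}=1$, and let $\bc_l$ and $\bc_l'$ be the centres
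of the cells of $E_{bk}$ and $E_{bk'}$ that the two links go through. Then
$\bc_l-\bc_l'$ is within $4K^{-5}$ of $l^{-1}\ZZ^n$. If also
$N_{kl'}=N_{k'l'}=1$, then the vector
\[
 (\bc_l-\bc_{l'})-(\bc_l'-\bc_{l'}')\in(kk')^{-1}\ZZ^n
\]
is within $8K^{-5}<K^{-4}$ of $(ll')^{-1}\ZZ^n$, so it belongs to both
lattices. As $\gcd(kk',ll')=1$, it belongs to $\ZZ^n$. Therefore
\[
 \bc_l-\bc_{l'}\in k^{-1}\ZZ^n\cap(k')^{-1}\ZZ^n=\gcd(k,k')^{-1}\ZZ^n .
\]
The common neighbours of $k$ and $k'$ thus use at most $\gcd(k,k')^n$ cells of
$E_{bk}$, all of them unpopular. Hence
\[
 (NN^{\mathsf T})_{kk'}\leq\min\big(K,\ K^\beta\gcd(k,k')^n\big).
\]
By the divisor bound, only $\ll K^{1-4\beta}$ values $k'\leq K$ have
$\gcd(k,k')>K^{5\beta}$. So the row sums of $NN^{\mathsf T}$ are
$\ll K^{2-4\beta}+K^{1+(5n+1)\beta}\ll K^{2-4\beta}$, and $N$ has operator
norm $\ll K^{1-2\beta}$.

In \eqref{eq:link}, use the first bound when $l\leq K^{1-\beta}$, and the
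geometric mean of the two bounds otherwise. We obtain
\[
 \sum_{k,l}N_{kl}\,\lambda(E_{bk}\cap E_{bl})
 \ll\big(K^{-1-\beta}+K^{\beta-2}\|N\|\big)\sum_{k\leq K}v_{bk}
 \ll K^{-1-\beta}\sum_{k\leq K}v_{bk},
\]
where, as always, $bk\leq Q$. The sum over $b$ is $\ll K^{-\beta}V$, and
summing over the powers $K$ of $2$ completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{thm:main}, \ref{thm:mono}
and~\ref{thm:inhom}}\label{sec:final}

\subsection*{Proof of Theorem~\ref{thm:main}(ii)}

As in~\cite{DS}, the denominators will be divisors of integers with many prime
factors. Fix $c'\in(c,1/2)$ and an integer $R$ so large that
\[
 c_R:=\frac{(R-1)^2(R-2)}{2R^3}>c'.
\]
All asymptotics below are as $L\to\infty$. For $1\leq i<R$, put
\[
 I_i=\Big\{p:\frac{iL}R<\ln\ln p\leq\frac{(i+1)L}R\Big\},\qquad
 k_i=\Big\lceil\exp\Big(L-\frac{(i+1)L}R\Big)\Big\rceil.
\]
Put also $\ell=\lceil(1-1/R)L/R\rceil$, so that
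$\ell\sum_i\ln k_i\geq c_RL^2$. Let $\sigma_i(k)$ be the $k$th elementary
symmetric function of $(1/p)_{p\in I_i}$. Then $\sigma_i(1)=L/R+o(1)\leq L$
and $(k+1)\sigma_i(k+1)\leq\sigma_i(1)\sigma_i(k)$. Hence
\begin{equation}\label{eq:sym}
 \prod_i\frac{\sigma_i(k_i+\ell)}{\sigma_i(k_i)}
 \leq\prod_i\Big(\frac L{k_i}\Big)^\ell
 \leq\exp\big(-c_RL^2+O(L\log L)\big).
\end{equation}

Let $\calM$ be the set of squarefree integers composed of exactly $k_i$ primes
from each $I_i$. Let $M$ be any common multiple of all the primes in
$\bigcup I_i$, and define $\rho$ by $(2\rho)^{n-1}=\exp(-c'L^2)$. For
$m\in\calM$, put
\[
 S_{M/m}=[-\rho/m,\rho/m]\times[-\rho,\rho]^{n-1}.
\]
Since $\ln m\leq2R\exp(L)$, we have
$\log\log(1/\lambda(S_{M/m}))\leq L+O(1)$. So \eqref{eq:diam} holds with
implied constant $1$ once $L$ is large. The total volume of these boxes is
\[
 \Sigma=(2\rho)^n\prod_i\sigma_i(k_i)\leq(2\rho)^n\exp(L)\leq1.
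\]

We claim that $\lambda(\bigcup_{m\in\calM}E_{M/m})=o(\Sigma)$, uniformly in
$M$. A point of $E_{M/m}$ satisfies $|M\alpha_1-ma|\leq\rho$ for some integer
$a$, and each residue class $a$ modulo $M/m$ accounts for the same measure.
For the primes $p\in I_i$ not dividing $m$, the events $p\mid a$ are
independent and have probability $1/p$. These probabilities add up to
$L/R+o(1)$, because $k_i=o(\min I_i)$. By Chebyshev's inequality, for all but
a proportion $o(1)$ of the classes $a$, the integer $ma$ has at least
$k_i+\ell$ distinct prime factors in every $I_i$.

The integers with this property form a union of residue classes modulo $M$, of
density at most $\prod_i\sigma_i(k_i+\ell)$. By \eqref{eq:sym},
\[
 \lambda\Big(\bigcup_{m\in\calM}E_{M/m}\Big)
 \leq o(\Sigma)+2\rho\prod_i\sigma_i(k_i+\ell)
 \leq\Big(o(1)+\exp\big((c'-c_R+o(1))L^2\big)\Big)\Sigma,
\]
which proves the claim.

For each $\nu\in\NN$, choose $L$ so large that this union has measure at most
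$2^{-\nu}\Sigma$, and carry out the construction for $\lceil1/\Sigma\rceil$
values of $M$. Let the values of $M$ grow so fast that no denominator is used
twice, and put $S_q=\{\bzero\}$ for all unused $q$. Stage $\nu$ contributes at
least $1$ to $\sum\lambda(S_q)$, while its sets $E_q$ cover measure at most
$2^{1-\nu}$. Thus the series diverges, and $\lambda(\calW)=0$ by the
Borel--Cantelli lemma. \qed

\subsection*{Proof of Theorems~\ref{thm:main}(i), \ref{thm:mono}
and~\ref{thm:inhom}}

The convergence parts follow from the Borel--Cantelli lemma, so assume that
$\sum v_q=\infty$. We first arrange \eqref{eq:normal}.

For Theorem~\ref{thm:mono}, shrink each $S_q$ by a dilation until its volume
is $\min(v_q,2^{-j_0}/q)$. The new targets are subsets of the old ones. Their
volumes are non-increasing, and have a divergent sum by Cauchy condensation.
So \eqref{eq:normal} holds.

For the other two theorems, note that
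$\lambda(E_q\cap Z)-v_q\lambda(Z)\to0$ for every measurable $Z$, because the
Fourier coefficients of $\one_{E_q}$ are supported on $q\ZZ^n$. Taking for $Z$
the complement of $\bigcup_{q\geq q_0}E_q$, we see that $\lambda(\calW)=1$ if
$v_q\not\to0$. We may therefore assume that every $\calQ_j$ is finite. Discard
the classes with $j<j_0$, and keep only $2^j$ elements of any class $\calQ_j$
that has more. A class reduced in this way still has total volume at least
$1$, so the series remains divergent and \eqref{eq:normal} holds.

Theorem~\ref{thm:inhom} now follows from Proposition~\ref{prop:inhom} and
Lemma~\ref{lem:full} with $E_q^*=E_q$.

For Theorems~\ref{thm:main}(i) and~\ref{thm:mono}, let $E_q^*$ be the union of
the sets $(\ba+S_q)/q$ with $\gcd(\ba,q)=1$. Then
$\lambda(E_q^*)\geq v_q/\zeta(2)\geq v_q/2$. By M\"obius inversion, almost
everywhere,
\[
 \one_{E_q^*}=\sum_{e\mid q}\mu(e)F_{q,e}
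 =\sum_{e\mid q}\mu(e)A_{q,e}+\sum_{e\mid q}\mu(e)G_{q,e}.
\]
The Fourier coefficients of $F_{q,e}$ are supported on $(q/e)\ZZ^n$ and
bounded by $v_q/e^n$. Hence $\widehat{\one_{E_q^*}}(\bk)\ll_\bk v_q/q^n$ for
$\bk\neq\bzero$. Furthermore,
\[
 \sum_{e\mid q}\mu(e)G_{q,e}(\balpha)
 =\sum_{\bm\in\calP}\sum_{k\in\ZZ}\varphi_{q,\bm}(q\,\bm\cdot\balpha-k)
 \prod_{p\mid\gcd(k,q)}(1-p^{1-n}),
\]
which lies between $0$ and $G_{q,1}(\balpha)$. Propositions~\ref{prop:A}
and~\ref{prop:G} therefore show that $V^{-1}\sum_q\one_{E_q^*}$ is uniformly
integrable. Lemma~\ref{lem:full} gives $\lambda(\calW)=1$. \qed

\end{document}
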